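# The minimax risk of regression in a Dirichlet space, for every sampling distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of a function of bounded Dirichlet energy from $n$ random samples. For every transient regular Dirichlet form with a Green function, every sampling distribution and every noise level, we show that the minimax risk is governed by two spectral quantities: the eigenvalue counting function and a Nyquist density. We then construct one estimator that does not know the sampling distribution and attains this risk for all distributions simultaneously. The constants are absolute. Logarithmic factors enter only through a sampling constraint that is typically inactive. No doubling property, Poincaré inequality, heat kernel bound or locality is assumed, and the corresponding statement for general Hilbert spaces of functions is false. The main tool is a low-pass filter that depends on the form alone and approximates well under every measure.

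## 1. Introduction

### 1.1 The problem

Let $\mathcal E$ be a regular, transient, symmetric Dirichlet form on $L^2(\mathsf M,\mu)$, where $\mathsf M$ is a locally compact separable metrizable space [FOT]. Its extended Dirichlet space $H$ is a Hilbert space with squared norm $\mathcal E(f)=\mathcal E(f,f)$. We always use quasi-continuous Borel versions of its elements. A recurrent form is covered after adding $\int f^2d\mu$. Our only hypothesis is qualitative:

**(R)** $H$ embeds compactly in $L^2(m)$ for some finite measure $m$ equivalent to $\mu$.

This holds whenever the form has a Green function (Section 2). It therefore covers weighted graphs, manifolds, the usual fractals and stable processes.

A *design* is a probability measure $\nu$ that charges no set of zero capacity and satisfies $H\subset L^2(\nu)$. These conditions just make $f(X)$ and the loss meaningful, and $\nu$ may be singular with respect to $\mu$. By the closed graph theorem, $\mathcal E(G_\nu f,g)=\langle f,g\rangle_\nu$ defines a bounded operator $G_\nu$ on $H$. Put $\kappa=\|G_\nu\|$.

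We observe $n$ independent copies of $(X,Y)$, where
$$X\sim\nu,\qquad Y=f(X)+\xi,\qquad \mathbb E[\xi|X]=0,\qquad \mathbb E[\xi^2|X]\le\sigma^2 .$$
For $s\ge1$ let $B^s=\{G_\nu^{(s-1)/2}h:\mathcal E(h)\le1\}$. Thus $B^1$ is the energy ball; other radii reduce to this by scaling. The *risk over $B^s$* of an estimator $\hat f$ is the supremum of $\mathbb E\|\hat f-f\|_\nu^2$ over $f\in B^s$ and over the noise laws. Let $\mathfrak M_n(\nu)$ be the minimax risk over $B^1$ among estimators that **know** $\nu$.

The difficulty is that point evaluation is usually unbounded on $H$. Ridge regression is then ill-posed, and $f(X)$ need not have more than two moments.

### 1.2 Previous results

Talwai and Simchi-Levi [TS] posed this problem and obtained the rate $n^{-\beta/(\alpha+\beta)}$, where $\alpha$ is the volume exponent and $\beta<\alpha$ is the walk dimension. They assume strong locality, volume doubling, Ahlfors regularity at small scales, a Poincaré inequality and two-sided exit time bounds. Their design is the normalized restriction of $\mu$ to a uniform domain.

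On Euclidean domains and smooth manifolds, optimal in-sample rates are known for regular design densities bounded above and below [GBT]. Optimal noiseless rates are known for uniform samples of continuous Sobolev functions [KNS]. The kernel theory of [FS] requires a bounded kernel.

For arbitrary ellipsoids, Pathak, Wainwright and Xiao [PWX] determine the minimax risk within a factor of 4. Their formula is a supremum, over covariance matrices, of the expected trace of an inverse random matrix. Their estimator uses the design distribution.

### 1.3 New results

For a Borel set $A$, let $H_A$ consist of the $f\in H$ that vanish $\nu$-a.e. outside $A$. Let $N_A(\lambda)$ be the supremum of the dimensions of subspaces of $H_A$ on which $\mathcal E(f)\le\lambda\|f\|_\nu^2$. It counts the Dirichlet eigenvalues of $A$ up to $\lambda$. Define
$$N(\lambda)=N_{\mathsf M}(\lambda),\qquad D(\lambda)=\sup_{\nu(A)>0}\frac{N_A(\lambda)}{\nu(A)},\qquad \bar D(\lambda)=\sup_{i\ge1}\,i^2D(2^{1-i}\lambda).$$
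We call $D$ the *Nyquist density*, by analogy with Landau's necessary density for sampling [La]. These functions are nondecreasing, vanish for $\lambda<1/\kappa$, and satisfy $N\le D\le\bar D$. For $\lambda\ge1/\kappa$ we have $\bar D(\lambda)\le(1+\log_2\kappa\lambda)^2D(\lambda)$. If $D$ grows like a power, then $\bar D\asymp D$. Put
$$r_n=\inf\Big\{\frac1\lambda+\frac{\sigma^2N(\lambda)}n:\ D(\lambda)\le2n\Big\},\qquad 
\bar r^{\,s}_n(M)=\inf\Big\{\frac1{\lambda^{s}}+\frac{\sigma^2N(\lambda)}n:\ \bar D(\lambda)\le M\Big\}.$$
Throughout, $c$ and $C$ denote positive **absolute** constants. Constants $K,K'$ may depend on the instance.

**Theorem 1 (the minimax risk).** For every design, every $\sigma\ge0$ and every $n\ge1$,
$$\tfrac1{24}\,r_n\le\mathfrak M_n(\nu)\le C\,\bar r^{\,1}_n(cn).$$

**Theorem 2 (one estimator for all designs).** Let $n\ge2$, $\sigma\ge0$ and $1\le s\le2$. There is an estimator, depending only on $\mathcal E,n,\sigma,s$, whose risk over $B^s$ is at most
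$$C\,\bar r^{\,s}_n(cn/\log n)+Cn^{-10}$$
for every design with $\kappa\le n$.

Each design satisfies $\kappa\le n$ for all large $n$. The two theorems together show that knowing the design, even exactly, is of almost no use.

**Corollary 3.** Consider the estimator of Theorem 2 with $s=1$.

(a) For every design with $\kappa\le n$, its risk is at most $C\,\mathfrak M_{n'}(\nu)+Cn^{-10}$, provided $n'=\lfloor cn/\log^3n\rfloor\ge1$.

(b) Fix $\sigma>0$ and a design with $\bar D(\lambda)<\infty$ for all $\lambda$ and $\bar D(\lambda)\log\bar D(\lambda)=o(\lambda N(\lambda))$ as $\lambda\to\infty$. Then its risk is at most $C\,\mathfrak M_n(\nu)$ for all large $n$.

In the classical examples $\bar D\asymp N$ grows like a power, so (b) holds with almost a full power of $\lambda$ to spare. We also obtain a necessary and sufficient condition for polynomial noiseless rates.

**Corollary 4.** For a design $\nu$ and $d>0$, the following are equivalent.

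1. When $\sigma=0$, $\mathfrak M_n(\nu)=O(n^{-2/d})$.
2. $D(\lambda)\le K\lambda^{d/2}$ for some $K$ and all $\lambda$.
3. The Faber–Krahn inequality $\|f\|_\nu^2\le K\,\nu(f\ne0)^{2/d}\,\mathcal E(f)$ holds on $H$ for some $K$.

In that case, for fixed $\sigma>0$, the estimator of Theorem 2 has risk $O(n^{-2s/(2s+d)})$ over $B^s$.

This single inequality replaces all the geometric hypotheses of [TS]. The analytic result behind these statements is the following.

**Theorem 5 (a universal low-pass filter).** For every $\gamma>0$ there is a self-adjoint operator $0\le S\le1$ on $H$, chosen independently of any design, such that:

(i) $|Sf|^2\le\gamma\,\mathcal E(f)$ quasi-everywhere, for all $f\in H$;

(ii) for **every** design $\nu$ and every $\lambda$ with $16\kappa D(\lambda)\le\gamma$,
$$\|f-Sf\|_\nu^2\le1280\,\mathcal E(f)/\lambda\qquad(f\in H).$$

Section 7 shows that ignorance of the design can be very costly without the Markov property, and also when $s>2$. Section 8 settles the two questions left open in [TS]. We do not claim that the logarithmic factors are optimal or that the estimator is computationally efficient.

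**Borrowed ideas.** Extremal eigenvalue problems are known to produce sphere-valued maps [Na, KS], and our variational problem resembles the dual problem of density functional theory [Li]. We use Maz'ya's truncation method [Ma]. The estimator combines coarse-to-fine spectral approximation as in [KLMMS], multilevel residual correction as in [Kr], and Lepski's method [Le].

## 2. Preliminaries

**A Green function implies (R).** Suppose the Green operator has a kernel $G(x,y)$. Take a finite measure $m_1\le\mu$ equivalent to $\mu$. By transience, $\int G(x,y)\,dm_1(y)<\infty$ a.e. Egorov's theorem gives sets $A_k$, exhausting $\mathsf M$ up to a null set, on each of which $\int(G(x,y)-t)_+dm_1(y)\to0$ uniformly as $t\to\infty$.

By Schur's test, $G$ acts on $L^2(A_k,m_1)$ as a norm limit of the Hilbert–Schmidt kernels $G\wedge t$. This operator equals $\iota_k\iota_k^*$, where $\iota_k:H\to L^2(A_k,m_1)$ is restriction. So $\iota_k$ is compact, and $m=\sum c_k1_{A_k}m_1$ satisfies (R) if the $c_k>0$ decrease fast enough.

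**The Markov property.** Energies of vector-valued functions are summed over coordinates. We use three facts.

- **(M1)** If $F\in H^p$ and $\Theta:\mathbb R^p\to\mathbb R^{p'}$ is 1-Lipschitz with $\Theta(0)=0$, then $\Theta\circ F\in H^{p'}$ and $\mathcal E(\Theta\circ F)\le\mathcal E(F)$.
- **(M2)** $\mathcal E((u-1)_+)\le\mathcal E(u,(u-1)_+)$ for $u\in H$.
- **(M3)** If $g\in H$ is bounded, $\Phi\in H^p$ and $|\Phi|\le1$, then $\mathcal E(g\Phi)\le\mathcal E(g)+\mathcal E(\Phi,g^2\Phi)$.

Indeed, $(\mathcal E,H)$ is a Dirichlet form on $L^2(m)$. It is therefore an increasing limit of forms that integrate $(f(x)-f(y))^2$ and $f(x)^2$ against positive measures, and its bounded elements form an algebra [FOT, §§1.3–1.4]. Each inequality holds for these integrands. For (M3), use the identity
$$|g_x\Phi_x-g_y\Phi_y|^2=(\Phi_x-\Phi_y)\cdot(g_x^2\Phi_x-g_y^2\Phi_y)+(\Phi_x\cdot\Phi_y)(g_x-g_y)^2 .$$
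Recall also that an a.e. inequality between quasi-continuous functions holds quasi-everywhere (q.e.), and hence $\nu$-a.e. for every design.

**Counting.** If $N_A(\lambda)<\infty$, there are at most $N_A(\lambda)$ functions $v_l$, orthonormal in $L^2(\nu)$, such that
$$\|f\|_\nu^2\le\frac{\mathcal E(f)}\lambda+\sum_l\langle f,v_l\rangle_\nu^2\qquad(f\in H_A).\tag{1}$$
To see this, compress $G_\nu$ to the closed subspace $H_A$ and take its spectral subspace for $[1/\lambda,\infty)$. That subspace and its complement are orthogonal in both inner products.

**Concentration.** Let $\zeta_1,\dots,\zeta_r$ be i.i.d. in a separable Hilbert space, with $\|\zeta_t\|^2\le B$. Suppose $\Sigma=\mathbb E\,\zeta_t\otimes\zeta_t$ has norm at most 2. Then for $0<\eta\le1$,
$$\mathbb P\Big(\Big\|\frac1r\sum_t\zeta_t\otimes\zeta_t-\Sigma\Big\|>\eta\Big)\le8(B+1)\exp\Big(-\frac{r\eta^2}{7B}\Big).\tag{2}$$
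This is the intrinsic-dimension matrix Bernstein inequality [Tr, Theorem 7.7.1], applied with the variance bound $rB(\Sigma+e\otimes e)$ for a unit vector $e$. It is trivial if $r\eta^2<7B$, and it passes to infinite dimensions by projection.

## 3. The universal filter: proof of Theorem 5

We look for a weight whose low eigenfunctions form a map $\Phi$ into the unit sphere. Multiplying a function by $\Phi$ preserves its size and spreads it over many directions. The Nyquist density then forces it to have large energy.

**Step 1: a variational problem.** Fix $T>0$. For measurable $0\le w\le T$, define $G_w$ on $H$ by $\mathcal E(G_wf,g)=\int fgw\,dm$. By (R), $G_w$ is compact, and $w\mapsto G_w$ is continuous from the weak* topology to the operator norm. Let $\psi(u)=\int_0^u(1-1/t)_+dt$ and
$$J(w)=\operatorname{tr}\psi(G_w)-\gamma\int w\,dm .$$
Since $G_w\le G_T$, the number of eigenvalues above $1/2$ is bounded uniformly in $w$. So $J$ is weak* continuous and has a minimizer $w$.

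Let $u_1,\dots,u_p$ be the eigenvalues of $G_w$ exceeding 1, with $\mathcal E$-orthonormal eigenfunctions $e_j$. Set
$$S_T=\psi'(G_w),\qquad \phi_j=\sqrt{\psi'(u_j)/\gamma}\;e_j,\qquad\Phi=(\phi_1,\dots,\phi_p),$$
with $\Phi=0$ if $p=0$. For $h\in H$ and $a\in\mathbb R^p$,
$$\mathcal E(\phi_j,h)=u_j^{-1}\int\phi_jhw\,dm,\qquad\mathcal E(a\cdot\Phi)\le|a|^2/\gamma.\tag{3}$$

The function $\psi$ is $C^1$ and vanishes on $[0,1]$. First-order perturbation theory for isolated eigenvalues [Ka, Ch. VII] therefore shows that the derivative of $J$ at $w$ towards another admissible $w'$ is $\gamma\int(|\Phi|^2-1)(w'-w)\,dm$. This is nonnegative for every $w'$. Hence
$$w=0\ \text{ a.e. on }\{|\Phi|>1\},\qquad w=T\ \text{ a.e. on }\{|\Phi|<1\}.\tag{4}$$

**Step 2: a maximum principle.** Let $|a|=1$ and $h=(a\cdot\Phi-1)_+$. By (4), $hw=0$ a.e., so (3) gives $\mathcal E(a\cdot\Phi,h)=0$. By (M2), $h=0$. Letting $a$ run through a countable dense set gives $|\Phi|\le1$ q.e. By Cauchy–Schwarz,
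$$|S_Tf|^2\le\gamma|\Phi|^2\sum_j\psi'(u_j)\,\mathcal E(f,e_j)^2\le\gamma\,\mathcal E(f)\quad\text{q.e.}\tag{5}$$
Put $\mathcal B(g)=\mathcal E(g)+\int g^2w\,dm$. By (M3), (3) and $u_j>1$,
$$\mathcal E(g\Phi)\le\mathcal B(g)\qquad\text{for bounded }g\in H.\tag{6}$$

**Step 3: testing against a design.** Nothing so far involved a design. Now fix $\nu$ and $\lambda$ with $16\kappa D(\lambda)\le\gamma$.

Apply (1) with $A=\mathsf M$. Since $H\to L^2(m)$ is injective, each of the finitely many functionals $\langle\cdot,v_l\rangle_\nu$ is a norm limit in $H^*$ of functionals $\langle\cdot,z\rangle_m$ with $z\in L^2(m)$. So there is $T_0=T_0(\nu,\lambda)$ with
$$\lambda\|h\|_\nu^2\le2\mathcal E(h)+T_0\|h\|_m^2\qquad(h\in H).\tag{7}$$
Assume $T\ge T_0$. Let $g\in H$ with $0\le g\le1$, and write $g=|g\Phi|+h$, where $h=g(1-|\Phi|)$.

By (M1) and (6), $\mathcal E(h)\le4\mathcal B(g)$. By (4), $T\|h\|_m^2\le\int g^2w\,dm$. So (7) gives $\|h\|_\nu^2\le9\mathcal B(g)/\lambda$.

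For a unit vector $v\in L^2(\nu)$, (3) gives
$$\sum_j\langle g\phi_j,v\rangle_\nu^2\le\sup_{|a|=1}\|a\cdot\Phi\|_\nu^2\le\kappa/\gamma .$$
Apply (1) with $A=\{g>0\}$ to each $g\phi_j$, sum over $j$, and use (6):
$$\|g\Phi\|_\nu^2\le\frac{\mathcal B(g)}\lambda+\frac\kappa\gamma D(\lambda)\,\nu(g>0).$$
Combining the two estimates,
$$\|g\|_\nu^2\le\tfrac18\,\nu(g>0)+20\,\mathcal B(g)/\lambda.\tag{8}$$

**Step 4: truncation.** For $f\in H$ and $k\in\mathbb Z$, let $g_k=(2^{-k}|f|-1)_+\wedge1$. By (M1), $\sum_k4^k\mathcal B(g_k)\le\mathcal B(f)$. The sum $Z=\sum_k4^k\nu(|f|>2^k)$ is finite, and $\|f\|_\nu^2\le4Z$.

We have $g_k=1$ on $\{|f|>2^{k+1}\}$ and $\{g_k>0\}=\{|f|>2^k\}$. Multiply (8) for $g_k$ by $4^k$ and sum. This gives $Z/4\le Z/8+20\mathcal B(f)/\lambda$, and therefore
$$\|f\|_\nu^2\le640\,\mathcal B(f)/\lambda\qquad(f\in H).$$

**Step 5: conclusion.** For $u\ge0$ we have $(1+u)(1-\psi'(u))^2\le2$. By the spectral theorem, $\mathcal B(f-S_Tf)\le2\mathcal E(f)$. So $S_T$ satisfies the inequality in (ii) once $T\ge T_0(\nu,\lambda)$.

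Let $S$ be a weak operator limit of $S_T$ along one fixed sequence $T\to\infty$. For each $f$, inequality (5) and the inequality in (ii) place $S_Tf$ in closed convex subsets of $H$. Both therefore pass to the limit, for every $\nu$ and $\lambda$. ∎

**Feature vectors.** Fix an orthonormal basis $(b_l)$ of $H$. By (i), $\sum_l(Sb_l(x))^2\le\gamma$ q.e. Put $k_x=\sum_lSb_l(x)\,b_l$, and $k_x=0$ on the exceptional set. Then $\mathcal E(k_x)\le\gamma$, and $x\mapsto\mathcal E(k_x,f)$ is a version of $Sf$. We always use this version.

## 4. The lower bound in Theorem 1

**Lemma 6.** (a) If $D(\lambda)>2n$, then $\mathfrak M_n(\nu)\ge1/(2\lambda)$.

(b) If $N(\lambda)\ge k\ge1$, then $\mathfrak M_n(\nu)\ge\frac18\min(1/\lambda,\sigma^2k/n)$.

*Proof.* (a) Choose $A$ and a subspace $V\subset H_A$ of finite dimension $k>2n\nu(A)$ on which $\mathcal E\le\lambda\|\cdot\|_\nu^2$. Take zero noise. Draw $f$ uniformly from the sphere of radius $\lambda^{-1/2}$ in $(V,\|\cdot\|_\nu)$, which lies in $B^1$.

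Let $W\subset V$ be the subspace vanishing at the sample points, and $P_W$ the orthogonal projection onto it. Only samples in $A$ impose a condition, so $\mathbb E\dim W\ge k-n\nu(A)\ge k/2$. The reflection $f\mapsto f-2P_Wf$ preserves the prior and the data. So the Bayes risk is at least
$$\mathbb E\|P_Wf\|_\nu^2=\frac{\mathbb E\dim W}{k\lambda}\ge\frac1{2\lambda}.$$

(b) This is Assouad's argument. Take Gaussian noise and $f=a\sum_{l\le k}\pm v_l$ with random signs. Here the $v_l$ are $L^2(\nu)$-orthonormal in a space on which $\mathcal E\le\lambda\|\cdot\|_\nu^2$, and $a^2=\min(1/(\lambda k),\sigma^2/(4n))$. Changing one sign moves the law of the data by at most $1/2$ in Kullback–Leibler divergence, and hence by at most $1/2$ in total variation. Each coordinate therefore contributes at least $a^2/2$ to the Bayes risk. ∎

If $r_n>0$, take $\lambda=3/r_n$. By the definition of $r_n$, either $D(\lambda)>2n$ or $\sigma^2N(\lambda)/n\ge2r_n/3$. In both cases Lemma 6 gives $\mathfrak M_n(\nu)\ge r_n/24$.

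## 5. Estimation at a given frequency

Theorem 5 involves $\kappa$, which can be much larger than $1/\lambda$. To remove this loss we add an approximation of the design to the form, and we double the frequency in stages.

Fix $\lambda>0$, $M\ge1$ and an integer $r\ge10^5M$. The procedures below are defined for all such values. **Their analysis in this section assumes $\bar D(\lambda)\le M$.** Set
$$\eta=10^{-3},\quad L=\frac{1280}{\eta^2},\quad q=\lfloor\sqrt M\rfloor+1,\quad\lambda_i=\frac{2^{1-i}\lambda}L,\quad|f|_i^2=\mathcal E(f)+\lambda_i\|f\|_\nu^2 .$$
The stages run from $i=q$ down to $i=1$. From $r$ observations form disjoint batches of sizes $n_i=\lfloor r/(2i^2)\rfloor\ge r/(4i^2)$, for $1\le i<q$.

Let $\nu_i$ be a design or the zero measure. Call it a *surrogate at stage $i$* if
$$\lambda_i\,\big|\|f\|_{\nu_i}^2-\|f\|_\nu^2\big|\le40\eta\,|f|_i^2\qquad(f\in H).\tag{9}$$
Since $N(L\lambda_q)\le M/q^2<1$, we have $L\lambda_q\|f\|_\nu^2\le\mathcal E(f)$. So $\nu_q=0$ is a surrogate at stage $q$.

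The form $\mathcal E_i=\mathcal E+\lambda_i\|\cdot\|_{\nu_i}^2$ is Markovian and equivalent to $\mathcal E$, so it satisfies our standing assumptions. Let $S_i$ be its filter from Theorem 5, with $\gamma_i=32M/(i^2\lambda_i)$.

Suppose (9) holds. Then $\frac34|f|_i^2\le\mathcal E_i(f)\le\frac54|f|_i^2$. Relative to $\mathcal E_i$, the constant $\kappa$ of $\nu$ is at most $2/\lambda_i$. Since $\mathcal E_i\ge\mathcal E$, its Nyquist density at $L\lambda_i$ is at most $D(L\lambda_i)\le M/i^2$. Theorem 5 now yields
$$\lambda_i\|f-S_if\|_\nu^2\le\eta^2\mathcal E_i(f),\qquad\lambda_i|S_if|^2\le\frac{32M}{i^2}\mathcal E_i(f).\tag{10}$$

**Lemma 7 (learning the design).** From $r$ unlabeled samples, and without knowing $\nu$, one can construct $\nu_1,\dots,\nu_{q-1}$ that are all surrogates with probability at least $1-CMe^{-cr/M}$.

*Proof.* Given $\nu_i$, call two quadratic forms *$\epsilon$-close* if they differ by at most $\epsilon\,\mathcal E_i$. The measure $\nu_{q-1}=0$ is also a surrogate, because $\lambda_{q-1}\|f\|_\nu^2\le2\mathcal E(f)/L$. For $i=q-1,\dots,2$, use batch $i$ to form
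$$Q(f)=\frac{\lambda_i}{n_i}\sum_t(S_if(X_t))^2 .$$
Let $Q'$ be the first member of a fixed dense sequence of finite-rank forms that is $\eta$-close to $Q$. Let $\nu_{i-1}$ be a design such that $\lambda_i\|\cdot\|^2_{\nu_{i-1}}$ is $5\eta$-close to $Q'$, or zero if there is none. This choice is fixed in advance for each of the countably many possible pairs $(\nu_i,Q')$, so the construction is measurable.

Condition on the earlier batches and suppose $\nu_i$ is a surrogate. Both $\lambda_i\|f\|_\nu^2$ and $\lambda_i\|S_if\|_\nu^2$ are at most $2\mathcal E_i(f)$. By (10), these two forms are $3\eta$-close.

Apply (2) in $(H,\mathcal E_i)$ to $\sqrt{\lambda_i}$ times the feature vectors of $S_i$, with $B=32M/i^2$. Except with probability $8(B+1)e^{-cr/M}$, the form $Q$ is $\eta$-close to $\lambda_i\|S_i\cdot\|_\nu^2$. Then $\nu$ itself is an eligible choice for $\nu_{i-1}$. Consequently
$$\lambda_{i-1}\big|\|f\|_{\nu_{i-1}}^2-\|f\|_\nu^2\big|\le20\eta\,\mathcal E_i(f)\le40\eta\,|f|_{i-1}^2 .$$
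So $\nu_{i-1}$ is a surrogate, and errors do not accumulate across stages. A union bound finishes the proof. ∎

Let $V_i$ be the spectral subspace of $G_{\nu_i}$ for $[1/\lambda_i,\infty)$, and $P_i$ the $\mathcal E$-orthogonal projection onto it. Put $k=\max_i\dim V_i$.

**Lemma 8 (regression).** Given surrogates $\nu_1,\dots,\nu_{q-1}$ and $\nu_q=0$, we have $k\le N(\lambda)$. From these surrogates and $r$ fresh observations one can construct $g\in H$ such that, for $1\le s\le2$ and $f\in B^s$,
$$\mathbb E\,|f-g|_1^2\le C_1\big(\lambda^{1-s}+\sigma^2k\lambda/r\big).$$
Here $C_1$ is an absolute constant.

*Proof.* For $v\in V_i$ we have $\mathcal E(v)\le\lambda_i\|v\|_{\nu_i}^2$. With (9) this gives $\mathcal E(v)\le2\lambda_i\|v\|_\nu^2$. Hence $\dim V_i\le N(\lambda)$.

*Approximation.* Let $u=f-P_if$. Then $\lambda_i\|u\|_{\nu_i}^2\le\mathcal E(u)$, so $|u|_i^2\le3\mathcal E(u)$. Since $f\in B^s$, Cauchy–Schwarz and the spectral Hölder inequality give
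$$\mathcal E(u)^2=\mathcal E(f,u)^2\le\mathcal E(G_\nu^{s-1}u,u)\le\|u\|_\nu^{2(s-1)}\mathcal E(u)^{2-s}\le(3/\lambda_i)^{s-1}\mathcal E(u).$$
Therefore
$$|f-P_if|_i^2\le9\lambda_i^{1-s}.\tag{11}$$

*The recursion.* Put $g_q=0=P_qf$. For $i<q$, let $(v_l)$ be an $L^2(\nu_i)$-orthonormal basis of $V_i$. Use batch $i$ to define
$$\hat a_l=\frac1{n_i}\sum_t\big(Y_t-g_{i+1}(X_t)\big)\,S_iv_l(X_t),\qquad g_i=P_ig_{i+1}+\sum_l\hat a_lv_l .$$
Condition on $e=f-g_{i+1}$, and put $a_l=\langle e,v_l\rangle_{\nu_i}$. Then $P_ie=\sum_la_lv_l$, so
$$f-g_i=(f-P_if)+\sum_l(a_l-\hat a_l)v_l.\tag{12}$$
If $v\in V_i$ and $\|v\|_{\nu_i}=1$, then $\mathcal E_i(v)\le2\lambda_i$. By (9) and (10),
$$|v|_i^2\le3\lambda_i,\qquad\|v-S_iv\|_\nu\le\sqrt2\,\eta,\qquad\|S_iv\|_\nu\le2,\qquad|S_iv|^2\le64M/i^2.\tag{13}$$

*Bias.* For such $v$, (13) and the polarized form of (9) give
$$\big|\langle e,S_iv\rangle_\nu-\langle e,v\rangle_{\nu_i}\big|\le\sqrt2\,\eta\|e\|_\nu+\frac{40\eta\,|e|_i|v|_i}{\lambda_i}\le\frac{71\eta\,|e|_i}{\sqrt{\lambda_i}}.$$
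Taking the supremum over $v$ yields $\sum_l(\mathbb E\hat a_l-a_l)^2\le(71\eta)^2|e|_i^2/\lambda_i$.

*Variance.* By (13), $\sum_l(S_iv_l)^2\le64M/i^2$ pointwise and $\sum_l\|S_iv_l\|_\nu^2\le4k$. Hence
$$\sum_l\operatorname{Var}\hat a_l\le\frac1{n_i}\Big(\frac{64M}{i^2}\|e\|_\nu^2+4\sigma^2k\Big)\le\frac{256M}r\,\frac{|e|_i^2}{\lambda_i}+\frac{16\sigma^2ki^2}r .$$
Only the second moment of $e(X)$ is used here.

*Summation.* Let $x_i=\mathbb E|f-g_i|_i^2$. We have $|e|_i^2\le2|e|_{i+1}^2$ and $12\big((71\eta)^2+256M/r\big)\le\frac14$. So (11)–(13) give
$$x_i\le\tfrac14x_{i+1}+18\lambda_i^{1-s}+96\,\sigma^2k\lambda_ii^2/r,\qquad x_q\le9\lambda_q^{1-s}.$$
Since $\lambda_i^{1-s}\le2^{i-1}L\lambda^{1-s}$ and $\lambda_i\le\lambda$, iteration proves the lemma with $g=g_1$. ∎

**The upper bound in Theorem 1.** Take $r=n$, $M=10^{-5}n$ and any $\lambda$ with $\bar D(\lambda)\le M$.

If $M<1$, then $N(\lambda)=0$ and $\kappa\le1/\lambda$. The zero estimator then has risk at most $\kappa^s\le\lambda^{-s}$ over $B^s$.

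If $M\ge1$, apply Lemma 8 with $\nu_i=\nu$ for $i<q$, and use $\|f-g\|_\nu^2\le L|f-g|_1^2/\lambda$. ∎

## 6. Proof of Theorem 2

The functions $N$ and $D$ are unknown, so the frequency must be chosen from the data. Ordinary validation is unreliable here, because a candidate may have a huge error on a set containing no sample. We intersect confidence sets instead.

Let $M=c_0n/\log n$, where $c_0$ is a sufficiently small absolute constant. If $M<1$, the zero estimator suffices, as above. So assume $M\ge1$.

Call $\lambda$ *admissible* if $\bar D(\lambda)\le M$ and $\sigma^2\lambda^sN(\lambda)\le n$. Admissibility passes to smaller $\lambda$. Put $\ell_j=2^j/n$ for $0\le j\le J=\lceil11\log_2n\rceil$. Let $j^*$ be the largest $j\ge1$ with $\ell_j$ admissible, or $0$ if there is none.

If $\bar D(\lambda)\le M$, then $\lambda'=(\lambda^{-s}+\sigma^2N(\lambda)/n)^{-1/s}\le\lambda$ is admissible. So either $j^*=J$ or $\lambda'<2\ell_{j^*}$. This gives
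$$\ell_{j^*}^{-s}\le4\,\bar r_n^{\,s}(M)+n^{-10}.\tag{14}$$

**The estimator.** For each $1\le j\le J$, do the following with $\lambda=\ell_j$.

1. Run Lemma 7 on the first $\lfloor n/2\rfloor$ points. Let $\mathcal E^{(j)}$ be the resulting form $\mathcal E_1$, and $k_j$ the resulting value of $k$.
2. Let $b_j$ be the largest integer $b\le20\log n$ with $b\,\sigma^2\ell_j^sk_j\le n$. If $k_j=\infty$ or $b_j=0$, put $\mathcal C_j=\emptyset$ and skip the remaining steps.
3. From the other observations form $b_j$ disjoint blocks of size $r=\lfloor n/(2b_j)\rfloor$. Note that $r\ge n/(4b_j)\ge10^5M$. Run Lemma 8 on each block.
4. Let $\mathcal C_j$ be the set of $h\in H$ such that $\mathcal E^{(j)}(h-g)<100\,C_1\ell_j^{1-s}$ for more than half of the block estimates $g$.

Put $\mathcal C_0=\{h:\mathcal E(h)<2n^{s-1}\}$. All these sets are open. Let $\hat\jmath$ be the largest index with $\mathcal C_0\cap\dots\cap\mathcal C_{\hat\jmath}\ne\emptyset$. Let $\hat f$ be the first point of a fixed dense sequence in $H$ that lies in this intersection.

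**Analysis.** Since $\kappa\le n$, the set $\mathcal C_0$ contains $f$. Its squared $L^2(\nu)$-diameter is at most $8\ell_0^{-s}\le8n^2$.

Let $\Omega$ be the event that Lemma 7 succeeds for all $1\le j\le j^*$. For small $c_0$ we have $\mathbb P(\Omega^c)\le Cn^{-12}$. So $\Omega^c$ contributes at most $Cn^{-10}$ to the risk.

Condition on a first half of the data for which $\Omega$ holds, and let $1\le j\le j^*$. Two majorities share a block. Hence the squared $L^2(\nu)$-diameter of $\mathcal C_j$ is at most $C\ell_j^{-s}$. Since $k_j\le N(\ell_{j^*})$ and $\ell_{j^*}$ is admissible,
$$b_j\ge\min\big(2^{j^*-j},\lfloor20\log n\rfloor\big).$$

By Lemma 8 and the choice of $b_j$, each block estimate satisfies $\mathbb E\,\mathcal E^{(j)}(f-g)\le\frac{25}4C_1\ell_j^{1-s}$. By Markov's inequality, $h=f$ violates the inequality in step 4 with probability at most $1/16$ for each block. The blocks are independent, so
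$$\mathbb P(f\notin\mathcal C_j)\le2^{b_j}16^{-b_j/2}=2^{-b_j}.$$

If $f\in\mathcal C_0\cap\dots\cap\mathcal C_j$, then $\hat\jmath\ge j$, and so $\hat f\in\mathcal C_j$. Splitting according to the first set that misses $f$, we bound the conditional risk by
$$C\ell_{j^*}^{-s}+C\sum_{j=1}^{j^*}2^{-b_j}\ell_{j-1}^{-s}\ \le\ C\ell_{j^*}^{-s}\Big(1+\sum_{t\ge0}4^{t+1}2^{-2^t}\Big)+Cn^22^{-20\log n}.$$
This is at most $C\ell_{j^*}^{-s}+Cn^{-10}$. Now (14) completes the proof. ∎

## 7. Corollaries and sharpness

**Proof of Corollary 3.** (a) If $\kappa\le n$ and $\lambda\le n^{10}$, then $\bar D(\lambda)\le C(\log n)^2D(\lambda)$. So whenever $\lambda$ is feasible in $r_{n'}$, the frequency $\lambda\wedge n^{10}$ is feasible in $\bar r^{\,1}_n(cn/\log n)$. Apply Theorems 1 and 2.

(b) We have $r_n\ge\min(\kappa,\sigma^2/n)$, so the term $n^{-10}$ is negligible. Put $\lambda=1/(2r_n)$. Some feasible $\lambda'$ has objective value at most $2r_n$. Then $\lambda\le\lambda'$, so $\sigma^2N(\lambda)/n\le1/\lambda$. The hypothesis now gives $\bar D(\lambda)=o(n/\log n)$. Thus $\bar r^{\,1}_n(cn/\log n)\le4r_n$ for large $n$. ∎

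**Proof of Corollary 4.** Condition 2 implies $\bar D(\lambda)\le K'\lambda^{d/2}$. Theorem 1 then gives condition 1, and Theorem 2 gives the final assertion. Condition 1 implies condition 2 by Lemma 6(a), since $D$ vanishes below $1/\kappa$.

For $2\Rightarrow3$, take $\lambda=\mathcal E(f)/\|f\|_\nu^2$ and note that $D(\lambda)\ge1/\nu(f\ne0)$.

The implication $3\Rightarrow2$ is classical. The trace form $\check{\mathcal E}(u)=\min\{\mathcal E(f):f=u\ \nu\text{-a.e.}\}$ is a Dirichlet form on $L^2(\nu)$. Apply condition 3 to $(|u|-a)_+$ with $a=\|u\|_2^2/(4\|u\|_1)$, and use $u^2\le(|u|-a)_+^2+2a|u|$. This gives Nash's inequality
$$\|u\|_2^{2+4/d}\le K\check{\mathcal E}(u)\|u\|_1^{4/d}.$$
By [CKS, Theorem 2.1], the associated semigroup satisfies $\|\check P_t\|_{1\to\infty}\le K't^{-d/2}$. Suppose $v_1,\dots,v_k\in H_A$ are $L^2(\nu)$-orthonormal with $\mathcal E(v_l)\le\lambda$. By Jensen's inequality,
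$$k/e\le\sum_l\langle\check P_{1/\lambda}v_l,v_l\rangle_\nu\le\operatorname{tr}(1_A\check P_{1/\lambda}1_A)\le K'\lambda^{d/2}\nu(A).\qquad∎$$

**The setting of [TS].** There $G(x,y)\le K\operatorname{dist}(x,y)^{\beta-\alpha}$ on compact sets. Let $\nu$ be any compactly supported probability measure with $\nu(B(x,t))\le Kt^a$, where $a>\alpha-\beta$. Then $\int_AG(x,y)\,d\nu(y)\le K'\nu(A)^{1-(\alpha-\beta)/a}$. Schur's test gives condition 3 with $2/d=1-(\alpha-\beta)/a$. The case $a=\alpha$ recovers the rate of [TS]. Smaller $a$ covers singular designs.

**The Nyquist density is needed.** On $\mathbb N$, take $\nu(k)=2^{-k}$ and $\mathcal E(f)=\sum k^{2/d}2^{-k}f(k)^2$. Then $N(\lambda)=\lfloor\lambda^{d/2}\rfloor$, which has the same order as for a $d$-dimensional domain. But $D(\lambda)=2^{N(\lambda)}$ for $\lambda\ge1$, so Theorem 1 gives $\mathfrak M_n\asymp(\log n)^{-2/d}$.

Also, $\bar D$ cannot simply be replaced by $D$ in the upper bound. For two equally likely points, with $\mathcal E=\|\cdot\|_\nu^2$ and $\sigma=0$, we have $D\le2$ but $\mathfrak M_n\ge2^{-n}$.

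**Proposition 9.** Fix $\sigma\ge0$ and let $n$ be large.

(a) There are a Hilbert space of functions and a family of designs such that each known-design minimax risk over the unit ball is $O(1/n)$, while every design-free estimator has risk at least $1/2$ for some design.

(b) For each $s>2$ there are a finite weighted graph and a family of designs with $\kappa\le2$ such that each known-design minimax risk over $B^s$ is $O(1/n)$, while every design-free estimator has risk at least $cn^{-2/s}$ for some design.

*Proof.* (a) Take the functions $x\mapsto\theta\cdot x$ on $\{0,\pm1\}^p$, with norm $|\theta|$. Under $\nu_a$, let the coordinates be independent and symmetric, with $x_a\ne0$ surely and $\mathbb P(x_b\ne0)=1/n$ for $b\ne a$. If $a$ is known, the estimator $(\frac1n\sum_tY_tX_{t,a})\,x_a$ has risk at most $(2+\sigma^2)/n$.

Now let $a$ be uniform, $f(x)=x_a$ and $\xi=0$, and let $X_{n+1}$ be a test point. Given $X_1,\dots,X_{n+1}$, the index $a$ is uniform among the coordinates at which none of these points vanishes. As $p\to\infty$, all $2^{n+1}$ sign patterns become equally frequent among those coordinates. So $f(X_{n+1})$ is asymptotically a fair sign given the data and $X_{n+1}$. The Bayes risk tends to 1.

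(b) Take a star with centre $0$ and $p=8n$ leaves. With $\Lambda=n^{1/s}$, let
$$\mathcal E(f)=f(0)^2+\frac\Lambda p\sum_x(f(x)-f(0))^2 .$$
Pair the leaves. In each pair assign the masses $3/(2p)$ and $1/(2p)$ in a random order. Then $\kappa\in[1,2]$ does not depend on these choices. On $\{f(0)=0\}$ we have $\|f\|_\nu^2\le\frac3{2\Lambda}\mathcal E(f)$, so all other eigenvalues of $G_\nu$ are at most $3/(2\Lambda)$. The top eigenfunction is
$$\phi(0)=1,\qquad\phi(x)=\Big(1-\frac{p\,\nu(x)}{\kappa\Lambda}\Big)^{-1}\in[1,2].$$
If $\nu$ is known, estimating only the coefficient of $\phi$ by a sample mean gives risk $O(1/n+\Lambda^{-s})=O(1/n)$.

On the other hand, $\phi/2\in B^s$, and its two values within a pair differ by at least $1/(4\Lambda)$. At least three quarters of the pairs contain no sample, and their orders remain uniform given the data. So the Bayes risk is at least $c\Lambda^{-2}$. ∎

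## 8. The two questions of Talwai and Simchi-Levi

In this section we work under the hypotheses of [TS, Theorem 1], with $\sigma>0$ fixed. Thus $\nu$ is the normalized restriction of $\mu$ to a compact set $\mathcal X$ with nonempty interior, and $\mu(B(x,t))\asymp t^\alpha$ for small $t$. As recorded there, for small $t$ the heat kernel satisfies $p_t\le Kt^{-\alpha/\beta}$, with a matching lower bound when $\operatorname{dist}(x,y)^\beta\le t/K$.

Let $S_\gamma f(x)=\mathcal E(f,G(x,\cdot)\wedge\gamma)$ be their obstacle mean. Its feature vectors have energy $\gamma$, and [TS, Theorem 2] states that
$$\|f-S_\gamma f\|_\nu^2\le K\gamma^{-\beta/(\alpha-\beta)}\mathcal E(f).\tag{15}$$
For least squares over $S_\gamma B^1$ they obtain only the rate $n^{-1/\alpha}$, under an additional curvature condition, and they expect this estimator to be suboptimal. They also ask whether optimal rates extend to Sobolev spaces of order $1<s<\alpha/\beta$. Both questions have short answers, independent of Theorem 5.

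**Proposition 10.** (a) With $\gamma=n^{(\alpha-\beta)/(\alpha+\beta)}$, least squares over $S_\gamma B^1$ attains the optimal rate $n^{-\beta/(\alpha+\beta)}$ over $B^1$.

(b) Let $\Delta$ be the generator and $0<s<\alpha/\beta$. The minimax rate over $\{\|(1-\Delta)^{s/2}f\|_{L^2(\mu)}\le1\}$ is $n^{-s\beta/(s\beta+\alpha)}$. It is attained by a least squares estimator that does not use $\nu$.

*Proof.* Let $Sh(x)=\langle h,k_x\rangle$ on any separable Hilbert space, with $\|k_x\|^2\le\gamma$. Let $\hat h$ minimize $\sum_t(Y_t-Sh(X_t))^2$ over the unit ball. We claim that for every $h$ in that ball,
$$\mathbb E\|S\hat h-f\|_\nu^2\le C\Big(\|Sh-f\|_\nu^2+\sigma\sqrt{\gamma/n}+\frac{\gamma\log n}n\Big).\tag{16}$$

Put $u=S(\hat h-h)$, and let $\|\cdot\|_n$ be the empirical norm. Comparing the losses of $\hat h$ and $h$ gives
$$\|u\|_n^2\le2\|Sh-f\|_n\|u\|_n+4\Big\|\frac1n\sum_t\xi_tk_{X_t}\Big\|.$$
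Hence $\mathbb E\|u\|_n^2\le4\|Sh-f\|_\nu^2+8\sigma\sqrt{\gamma/n}$.

Let $\Sigma=\mathbb E\,k_X\otimes k_X$ and $\tau=56\gamma(\log n)/n$. Apply (2) to $(\Sigma+\tau)^{-1/2}k_X$ with $\eta=1/2$. Except with probability $16/n$, it gives $\|u\|_\nu^2\le2\|u\|_n^2+4\tau$. In all cases $\|u\|_\nu^2\le4\gamma$. This proves (16). With (15), it gives the upper bound in (a).

For (b), use the Sobolev space of order $s$ and $S=1_{[1,\Lambda]}(1-\Delta)$. On the unit ball, $\|f-Sf\|_\nu^2\le K\Lambda^{-s}$. If $h$ has spectrum in $[2^j,2^{j+1})$, the heat kernel bound gives $\|h\|_\infty\le K2^{j\alpha/(2\beta)}\|h\|_2$. Summing over $j$ shows that we may take $\gamma=K\Lambda^{\alpha/\beta-s}$. Now choose $\Lambda=n^{\beta/(s\beta+\alpha)}$ in (16).

For the lower bounds, let $U=1_{\mathcal X}e^{t\Delta}$, a contraction on $L^2(\mu)$. The heat kernel bounds give
$$\operatorname{tr}U^*U\le Kt^{-\alpha/\beta},\qquad\operatorname{tr}\big((U^*U)^2\big)=\iint_{\mathcal X^2}p_{2t}^2\,d\mu\,d\mu\ge t^{-\alpha/\beta}/K .$$
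So at least $t^{-\alpha/\beta}/K'$ eigenvalues of $U^*U$ exceed $1/K'$. For $h$ in the span of their eigenvectors, $f=e^{t\Delta}h$ satisfies $\|(1-\Delta)^{s/2}f\|_2^2\le Kt^{-s}\|f\|_\nu^2$.

The proof of Lemma 6(b) now gives a lower bound of order $\min(t^s,\sigma^2t^{-\alpha/\beta}/n)$. Take $t=n^{-\beta/(s\beta+\alpha)}$. The case $s=1$ also proves optimality in (a), since that Sobolev ball lies in $B^1$. ∎
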